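\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\textsc{complex and matrix scaling: exact separability criteria for gaussian states}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the scaling separability criterion becomes necessary and sufficient for all bipartite Gaussian states when its real parameter is replaced by one complex phase. This gives an explicit formula for the Giedke--Cirac entanglement measure and an exact polynomial-time separability test. It also shows that every bipartite Gaussian state with positive partial transpose becomes separable when its covariance matrix is multiplied by $\sqrt2$, and this factor is optimal. For full separability of $n$ modes we use $d\times d$ matrices as scaling parameters. We prove that the resulting criterion is exact if and only if $2n<d(2d+3)$. For any $n$ it is accurate up to the factor $2d/(2d-1)$, which is again optimal. Three- and four-mode entangled states missed by the Peres--Horodecki criterion are treated in closed form.
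\end{abstract}

\section{Introduction}

Deciding whether a mixed state is entangled is a basic problem of quantum theory, and Gaussian states are its most important instance in quantum optics. The Peres--Horodecki criterion \cite{peres,horo} requires a separable state to have a positive partial transpose (ppt). For Gaussian states this is an explicit uncertainty relation. It is sufficient for separability when one of two parties holds a single mode \cite{simon,ww}. It is not sufficient for two modes on each side \cite{ww}, or for full separability of three modes \cite{three}.

The scaling criterion \cite{scaling,four} replaces the reversal of momenta by their multiplication by real numbers from $[-1,1]$. Sergeevich and Man'ko \cite{sm} enlarged this interval in order to detect the states missed by the partial transpose. We shall see that the enlarged test also rejects separable states, including the two examples of \cite{sm}. Its goal can nevertheless be reached with parameters of a different kind.

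The known exact criteria are implicit. Werner and Wolf \cite{ww} characterized separability by the existence of suitable local covariance matrices. Their existence can be tested by a nonlinear iteration \cite{gklc} or by semidefinite programming \cite{he}, and for two parties one unknown matrix is enough \cite{lsa}. The same optimization defines the entanglement measure of Giedke and Cirac \cite{gc}. Recently, genuine multipartite entanglement of Gaussian states was also reduced to this bipartite problem \cite{yang,svl}.

Here we eliminate the unknown matrices from the bipartite problem. For any number of modes, separability is equivalent to an uncertainty relation containing one angle (Theorem 1). For full separability we find exactly how large matrix-valued scaling parameters must be (Theorem 2). We also find the sharp factors by which the incomplete tests, including the partial transpose, can fail (Theorem 3). To our knowledge these statements about Gaussian states are new.

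Our starting point is that the scaling test is an instance of the matrix cube problem of Ben-Tal and Nemirovski \cite{btn}, and the Werner--Wolf condition is its semidefinite relaxation. The description of that relaxation by matrix variables is due to Helton, Klep and McCullough \cite{hkm}. Bluhm and Nechita \cite{bn} applied it to steering. Other borrowed ideas are credited where they are used.

In Sec.~2 we determine what real scaling can detect. Section 3 introduces the uncertainty relations with matrix parameters, and Sec.~4 derives the exact criteria from them. Section 5 treats the enlargement of the scaling range. In Sec.~6 we apply the criteria to three- and four-mode mixed states.

\section{Scaling Criterion with Real Parameters}

Consider $n$ modes with quadratures $(q_1,\dots,q_n,p_1,\dots,p_n)$. The covariance matrix $\sigma$ is real and positive definite, and it obeys
\begin{equation}
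\sigma+\frac i2\Omega\ge0,\qquad \Omega=\begin{pmatrix}0&-I\\ I&0\end{pmatrix}. \label{rs}
\end{equation}
Matrix inequalities mean positive semidefiniteness. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the trace norm, and $\omega$ for the matrix $\Omega$ of one mode.

Let the modes be divided among $m$ parties. Separability always means full separability with respect to this division. Let $\Omega_j$ be obtained from $\Omega$ by setting to zero all rows and columns outside party $j$, and put $A_j=\frac i2\Omega_j$. For any matrix $Z$ of size $2n$, we denote by $Z_j$ its diagonal block belonging to party $j$.

We use the following result \cite{ww} (see \cite{three,he} for several parties). The covariance matrix of every separable state satisfies
\begin{equation}
\sigma\ge\gamma_1+\dots+\gamma_m,\qquad \gamma_j\pm A_j\ge0, \label{ww}
\end{equation}
for some real symmetric $\gamma_j$ supported on the blocks of the parties. Conversely, a Gaussian state satisfying (\ref{ww}) is separable. The two signs are equivalent by complex conjugation.

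Now divide the momentum rows and columns of party $j$ by $\lambda_j$. After a congruence, the uncertainty relation for the scaled matrix reads
\begin{equation}
\sigma+\sum_j\lambda_jA_j\ge0. \label{real}
\end{equation}
The solutions $\lambda$ form a convex set. Hence (\ref{real}) holds on $[-1,1]^m$ exactly when it holds at the vertices. The original scaling criterion is therefore equivalent to the ppt condition for all bipartitions.

In \cite{sm} each party is one mode, and $|\lambda_j|$ runs up to $2\sqrt{\det\sigma_j}$. At this endpoint the $j$th block of (\ref{real}) has a null vector $z$. Its real and imaginary parts are linearly independent, because $\sigma_j>0$. If (\ref{real}) holds, the real block of correlations with the other modes must annihilate $z$, and so it vanishes. Thus every correlated state, separable or not, violates (\ref{real}) somewhere in the enlarged range.

The examples (9) and (10) of \cite{sm} are in fact separable. An orthogonal change of modes that singles out the symmetric mode splits them into blocks
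\[
\begin{pmatrix}8/5&3/10\\3/10&3/4\end{pmatrix},\ \begin{pmatrix}1&0\\0&9/8\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}14/5&2/25\\2/25&5/8\end{pmatrix},\ \begin{pmatrix}6/5&0\\0&9/8\end{pmatrix},
\]
respectively. All these blocks exceed $I/2$. So $\sigma\ge I/2$, and (\ref{ww}) holds with vacuum covariances.

\section{Multimode Uncertainty Relations with Matrix Parameters}

Let us replace the numbers in (\ref{real}) by Hermitian $d\times d$ matrices:
\begin{equation}
M(\Lambda)=\sigma\otimes I_d+\sum_jA_j\otimes\Lambda_j\ge0. \label{test}
\end{equation}
We say that $\sigma$ passes the \emph{test of order $d$ and range $L$} if (\ref{test}) holds whenever all $\|\Lambda_j\|\le L$. The range is $1$ unless stated otherwise. For any real $\sigma>0$ put
\begin{equation}
B_j=\sigma^{-1/2}A_j\sigma^{-1/2},\qquad
s_d(\sigma)=\max_{\|\Lambda_j\|\le1}\Big\|\sum_jB_j\otimes\Lambda_j\Big\|. \label{sd}
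\end{equation}
Since $\Lambda$ may be replaced by $-\Lambda$, the test is passed exactly when $Ls_d\le1$. Taking all $\Lambda_j=I$ shows that $s_d\le1$ implies (\ref{rs}).

Let $s(\sigma)$ be the least $t$ for which $t\sigma$ satisfies (\ref{ww}). A Gaussian state is separable exactly when $s\le1$. For two parties, $\min(1,1/s)$ is the Giedke--Cirac quantity \cite{gc}. Both $s$ and $s_d$ are divided by $t$ when $\sigma$ is multiplied by $t$.

For a real matrix $Z\ge0$ define
\[
h(Z)=\sum_j\|Z^{1/2}A_jZ^{1/2}\|_1 .
\]
The next lemma combines the witness duality of \cite{he} with that of \cite{hkm}. We include a proof for completeness.

\begin{lemma}
We have
\begin{align}
s&=\max\{h(Z):\ Z\ge0\text{ real},\ \Tr\sigma Z=1\}, \label{duals}\\
s_d&=\max\Big\{\sum_j\|\Psi^\dagger A_j\Psi\|_1:\ \Psi\in\mathbb C^{2n\times d},\ \Tr\Psi^\dagger\sigma\Psi=1\Big\}. \label{dualsd}
\end{align}
Moreover, $s_1\le s_2\le\dots\le s$, and $s_d=s$ for $d\ge2n$.
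\end{lemma}

\begin{proof}
Identify a vector of $\mathbb C^{2n}\otimes\mathbb C^d$ with a matrix $\Psi$. The expectation of $A_j\otimes\Lambda_j$ in this vector is $\Tr(\Psi^\dagger A_j\Psi\Lambda_j^T)$. Maximizing over $\Lambda_j$ gives (\ref{dualsd}). The inequalities $\gamma_j\ge\pm A_j$ imply
\begin{equation}
\|\Psi^\dagger A_j\Psi\|_1\le\Tr\Psi^\dagger\gamma_j\Psi . \label{weak}
\end{equation}
Hence $s_d\le s$. With $\Psi=Z^{1/2}$ we also get $h(Z)\le s_{2n}\Tr\sigma Z$.

Let $\mathcal K$ be the set of real symmetric matrices satisfying (\ref{ww}). It is convex, and it is closed because $0\le\gamma_j\le\sigma$. We claim that $\inf_{X\in\mathcal K}\Tr XZ=h(Z)$ for $Z\ge0$. The lower bound follows from (\ref{weak}). If $Z>0$, take the Williamson form $Z_j=S^TDS$ and put $\gamma_j=\frac12(S^TS)^{-1}$. Then $\Tr\gamma_jZ$ and $\|Z^{1/2}A_jZ^{1/2}\|_1$ both equal the sum of the symplectic eigenvalues of $Z_j$. For singular $Z$ the infimum is at most $h(Z+\varepsilon I)$, and we let $\varepsilon\to0$.

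If $t<s$, then $t\sigma\notin\mathcal K$. So some real symmetric $Z\neq0$ satisfies $t\Tr\sigma Z<\inf_{X\in\mathcal K}\Tr XZ$. Since $\mathcal K$ is stable under adding positive matrices, $Z\ge0$, and thus $t\Tr\sigma Z<h(Z)$. This proves (\ref{duals}) and $s=s_{2n}$. Monotonicity in $d$ follows by adding zero columns to $\Psi$.
\end{proof}

In particular, a violation of (\ref{test}) with $\|\Lambda_j\|\le1$ proves entanglement of any state, Gaussian or not. For single-mode parties the order has a simple meaning.

\begin{lemma}
Let each party be one mode, and let $Z=\mathrm{Re}\,\Psi\Psi^\dagger$. Then
\begin{equation}
\|\Psi^\dagger A_j\Psi\|_1=\sqrt{\det Z_j}. \label{area}
\end{equation}
Consequently $h(Z)=\sum_j\sqrt{\det Z_j}$, and $s_d$ is the maximum (\ref{duals}) restricted to $\rank Z\le2d$.
\end{lemma}

\begin{proof}
The $j$th block of $\Psi\Psi^\dagger$ is $Z_j+i\beta\omega\ge0$ with $\beta$ real. The nonzero eigenvalues of $\Psi^\dagger A_j\Psi$ are those of $\frac i2\omega(Z_j+i\beta\omega)$. This $2\times2$ matrix has trace $\beta$ and determinant $-\frac14(\det Z_j-\beta^2)\le0$. The sum of the moduli of its eigenvalues is therefore their difference, which is $\sqrt{\det Z_j}$.

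Further, $\Tr\Psi^\dagger\sigma\Psi=\Tr\sigma Z$. Finally, $Z=FF^T$ with $F=(\mathrm{Re}\,\Psi,\ \mathrm{Im}\,\Psi)$, and $F$ is an arbitrary real $2n\times2d$ matrix.
\end{proof}

\section{Exact Separability Criteria}

We begin with two parties, each holding any number of modes.

\begin{theorem}
For two parties,
\begin{equation}
s=s_2=\max_{0\le\theta\le\pi}f(\theta),\qquad
f(\theta)=\frac12\big\|\sigma^{-1/2}(\Omega_1+e^{i\theta}\Omega_2)\sigma^{-1/2}\big\|. \label{formula}
\end{equation}
In particular, a bipartite Gaussian state is separable if and only if
\begin{equation}
\begin{pmatrix}\sigma&\frac i2(\Omega_1+e^{i\theta}\Omega_2)\\[1mm]
\frac i2(\Omega_1+e^{-i\theta}\Omega_2)&\sigma\end{pmatrix}\ge0
\quad\text{for all }\theta\in[0,\pi]. \label{phase}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma 1, $s=s_{2n}$. The norm in (\ref{sd}) is convex in $\Lambda$, so its maximum is attained at extreme points, which are Hermitian unitaries. As in the classical theory of two subspaces \cite{halmos}, only the spectrum of their product matters. Indeed, multiplying by $I\otimes\Lambda_1$ and diagonalizing the unitary $\Lambda_1\Lambda_2$, we find
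\begin{align*}
\|B_1\otimes\Lambda_1+B_2\otimes\Lambda_2\|&=\|B_1\otimes I+B_2\otimes\Lambda_1\Lambda_2\|\\
&=\max_{\lambda\in\mathrm{spec}(\Lambda_1\Lambda_2)}\|B_1+\lambda B_2\|.
\end{align*}
Taking adjoints shows that $f(-\theta)=f(\theta)$. Hence $s\le\max_{[0,\pi]}f$.

Conversely, the choice
\begin{equation}
\Lambda_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Lambda_2=\begin{pmatrix}0&e^{i\theta}\\e^{-i\theta}&0\end{pmatrix} \label{choice}
\end{equation}
gives $f(\theta)\le s_2\le s$. For this choice, $M(\Lambda)$ is the matrix in (\ref{phase}) up to the order of the tensor factors. It is positive semidefinite exactly when $f(\theta)\le1$.
\end{proof}

At $\theta=0$, relation (\ref{phase}) is the ordinary uncertainty relation, and at $\theta=\pi$ it is the Peres--Horodecki criterion. Real scaling joins these two points along the diameter of the unit disk and finds nothing new. Joining them along the circle finds every entangled Gaussian state.

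\begin{corollary}
Let $\nu$ and $\tilde\nu$ be the smallest symplectic eigenvalues of $\sigma$ and of its partial transpose. Then
\begin{equation}
s\le\tfrac12\sqrt{\nu^{-2}+\tilde\nu^{-2}}. \label{nu}
\end{equation}
Thus a bipartite Gaussian state with $\nu^{-2}+\tilde\nu^{-2}\le4$ is separable, and every ppt state has $s\le\sqrt2$. The constants $4$ and $\sqrt2$ are optimal already for two modes on each side.
\end{corollary}

\begin{proof}
We have $f(0)=1/(2\nu)$, $f(\pi)=1/(2\tilde\nu)$, and
\[
e^{-i\theta/2}(\Omega_1+e^{i\theta}\Omega_2)=\cos\tfrac\theta2\,(\Omega_1+\Omega_2)-i\sin\tfrac\theta2\,(\Omega_1-\Omega_2).
\]
The triangle and Cauchy--Schwarz inequalities give (\ref{nu}). Optimality is proved in Sec.~6.
\end{proof}

General semidefinite programming methods approximate $s$ to a prescribed accuracy, which does not decide the cases on the boundary $s=1$. Theorem 1 has no such limitation.

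\begin{corollary}
Separability of a bipartite Gaussian state with rational covariance matrix can be decided exactly in time polynomial in the bit length of the input.
\end{corollary}

\begin{proof}
Let $M$ be the matrix in (\ref{phase}). It is positive semidefinite exactly when all coefficients of $\det(xI+M)$, as a polynomial in $x$, are nonnegative. These coefficients are Laurent polynomials in $\lambda=e^{i\theta}$ over $\mathbb Q(i)$, of degree at most $2n$. They are found in polynomial time by interpolation at $\lambda=1,\dots,4n+1$.

They are real on the unit circle, and exchanging the blocks shows that they are invariant under $\lambda\to1/\lambda$. So they are rational polynomials in $\cos\theta$. Nonnegativity of a rational polynomial in one variable on $[-1,1]$ is decidable in polynomial time by real root isolation \cite{bpr}.
\end{proof}

According to \cite{yang,svl}, a Gaussian state is genuinely multipartite entangled if and only if it is entangled across every bipartition. By Theorem 1, this happens exactly when each bipartition has an angle violating (\ref{phase}).

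We turn to the setting of \cite{sm}, where every mode is a separate party.

\begin{theorem}
The test of order $d$ is necessary and sufficient for full separability of all $n$-mode Gaussian states if and only if
\begin{equation}
2n<d(2d+3). \label{threshold}
\end{equation}
In that case $s_d=s$.
\end{theorem}

Thus numbers suffice for two modes, which is Simon's theorem \cite{simon}. Matrices of size two suffice up to six modes and fail for seven. Matrices of size three suffice up to thirteen modes and fail for fourteen.

\begin{proof}
Assume (\ref{threshold}). We adapt the rank reduction argument of semidefinite programming \cite{pataki}. Let $Z$ be a maximizer in (\ref{duals}) of least rank $r$. The real symmetric matrices $Y$ with range inside that of $Z$ form a space of dimension $r(r+1)/2$. Require that $\Tr\sigma Y=0$ and that $Y_j=c_jZ_j$ for some real numbers $c_j$. A mode with $Z_j\ne0$ imposes at most two linear conditions. A mode with $Z_j=0$ imposes none, since then $Y_j=0$ automatically.

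If $r(r+1)/2>2n+1$, there is a solution $Y\ne0$. It is indefinite because $\Tr\sigma Y=0$. Hence $Z+tY\ge0$ on a compact interval of $t$ having $0$ in its interior, and the rank drops at the endpoints. On this interval
\[
h(Z+tY)=\sum_j(1+tc_j)\sqrt{\det Z_j}.
\]
This affine function is maximal at $t=0$, so it is constant. An endpoint then gives a maximizer of smaller rank, a contradiction. Therefore
\[
r(r+1)/2\le2n+1<(2d+1)(2d+2)/2 .
\]
So $r\le2d$, and Lemma 2 gives $s_d=s$.

Now assume $2n\ge d(2d+3)$, and put $N=2d+1$. The space $\mathcal S$ of real symmetric traceless $N\times N$ matrices has dimension $d(2d+3)$. We claim that there are $n$ orthonormal pairs $u_j,v_j\in\mathbb R^N$ for which the matrices
\begin{equation}
u_ju_j^T-v_jv_j^T,\qquad u_jv_j^T+v_ju_j^T \label{span}
\end{equation}
span $\mathcal S$.

These matrices are the real and imaginary parts of $\zeta\zeta^T$ with $\zeta=u_j+iv_j$. The positive multiples of all such vectors form the cone $\{\zeta\ne0:\zeta^T\zeta=0\}$, which is a connected complex manifold since $N\ge3$. For nonzero $Y\in\mathcal S$, the holomorphic function $g_Y=\zeta^TY\zeta$ is not identically zero on the cone. To see this, take for $u,v$ eigenvectors of $Y$ with different eigenvalues.

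Choose the pairs one at a time. If the current span has codimension one, the last observation lets us complete it. If the codimension is at least two, take independent $Y,Y'\in\mathcal S$ orthogonal to the span. Suppose that $g_Y/g_{Y'}$ were real wherever it is defined. It would then be locally constant, and the identity theorem would give $g_{Y-cY'}\equiv0$ for some real $c$, which is impossible. So for some $\zeta$ the numbers $g_Y$ and $g_{Y'}$ are independent over $\mathbb R$, and the corresponding pair raises the dimension by two. Since $2n\ge\dim\mathcal S$, the claim follows. Any remaining pairs are chosen arbitrarily.

Let $T$ be the $2n\times N$ matrix whose rows for mode $j$ are $u_j^T$ and $v_j^T$. It has rank $N$, since a vector in its kernel is annihilated by all of $\mathcal S$. Let $\Pi$ project onto the orthogonal complement of its range, and put
\begin{equation}
\sigma=\tfrac12I+\Pi . \label{hard}
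\end{equation}
For $Z\ge0$ we have $h(Z)\le\frac12\Tr Z\le\Tr\sigma Z$. Both inequalities are equalities exactly when every $Z_j$ is a multiple of the identity and $Z=TRT^T$ for a symmetric $R$. Then $R$ is orthogonal to all matrices (\ref{span}), so it is a multiple of the identity.

Thus $s=1$, and the only maximizer is a multiple of $TT^T$, which has rank $2d+1$. Lemma 2 and compactness give $s_d(\sigma)<1$. The matrix $s_d(\sigma)\,\sigma$ passes the test of order $d$, hence is a covariance matrix. Its Gaussian state is entangled.
\end{proof}

The same construction shows that Theorem 1 is special to two parties: \emph{for three parties of unrestricted size, no fixed order suffices}. Take $k>\max(d,2)$. By \cite{davis}, the algebra of complex $k\times k$ matrices is generated by three orthogonal projections, hence by three Hermitian unitaries $P_j$. Let $J_j$ be the real antisymmetric orthogonal matrix representing $iP_j$ on $\mathbb C^k=\mathbb R^{2k}$. Its complexification is $iP_j\oplus(-i\bar P_j)$. So a nonzero subspace of $\mathbb C^{2k}$ invariant under all $J_j$ has dimension at least $k$.

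Give each party $k$ modes. Build $T$ from three orthogonal blocks so that $T^T\Omega_jT=J_j$, and define $\sigma$ by (\ref{hard}). Then $s\le1$, and $Z=TT^T$ shows that $s=1$. If $s_d=1$, some $M(\Lambda)$ with $\|\Lambda_j\|\le1$ has a null vector $\Psi\neq0$. Now $M(\Lambda)$ is the sum of $\Pi\otimes I$ and the three nonnegative blocks $\frac12I+A_j\otimes\Lambda_j$. Hence $\Psi=T\Phi$ and $\Phi=-iJ_j\Phi\Lambda_j^T$ for each $j$. The column space of $\Phi$ is then invariant under all $J_j$ and has dimension at most $d<k$, a contradiction. So $s_d<s$.

\section{Range of the Scaling Parameters}

An enlarged range, as proposed in \cite{sm}, does have a correct use: \emph{passing} the enlarged test can certify separability. By homogeneity, the test of order $d$ and range $L$ does so for all Gaussian states of a given type exactly when $s\le Ls_d$ for all of them. We now find the least such $L$.

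\begin{theorem}
The following bounds hold.
\begin{enumerate}
\item[(a)] For any number of single-mode parties, $\displaystyle s\le\frac{2d}{2d-1}\,s_d$.
\item[(b)] For any number of parties with at most $k$ modes each, $s\le s_1/b_k$, where $b_k=4^{-k}\binom{2k}{k}$.
\item[(c)] For $m$ parties of any size, $s\le\sqrt m\,s_1$.
\end{enumerate}
For every $d$, $k$ and $m$, the constant is the smallest one valid in the stated class.
\end{theorem}

For example, every entangled Gaussian state of single-mode parties violates (\ref{real}) somewhere in $[-2,2]^n$. No smaller cube has this property for all $n$.

The constants in (b) and (c) are known for the matrix cube with general Hermitian coefficients, of size $2k$ \cite{bn} and of arbitrary size \cite{pss}, respectively. Our proofs of these two parts adapt those works and \cite{btn}. The additional point is that the constants are valid and sharp for covariance matrices, where the coefficients are imaginary and the total size is unrestricted. Part (a) uses a Gaussian projection, as in rank-constrained Grothendieck inequalities \cite{bov}.

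\begin{proof}
We prove the bounds first. Let $Z$ be a maximizer in (\ref{duals}).

(a) Let $G$ be a real $2n\times2d$ matrix of independent standard normal variables, and put $Z'=Z^{1/2}GG^TZ^{1/2}$. Then $\rank Z'\le2d$ and $\mathbb E\Tr\sigma Z'=2d$. Each $Z'_j$ is a Wishart matrix. So $\sqrt{\det Z'_j}$ is distributed as $\sqrt{\det Z_j}$ times a product of independent chi variables with $2d$ and $2d-1$ degrees of freedom. Since $\mathbb E\chi_r=\sqrt2\,\Gamma(\frac{r+1}2)/\Gamma(\frac r2)$, we obtain
\begin{equation}
\mathbb E\sqrt{\det Z'_j}=(2d-1)\sqrt{\det Z_j}. \label{wishart}
\end{equation}
Averaging the inequality $h(Z')\le s_d\Tr\sigma Z'$ of Lemma 2 gives $(2d-1)s\le2d\,s_d$.

(b) For $\Psi=x+iy$, formula (\ref{dualsd}) says that
\begin{equation}
\sum_j|x^T\Omega_jy|\le s_1(x^T\sigma x+y^T\sigma y). \label{xy}
\end{equation}
Take $x,y$ to be independent centered normal vectors with covariance $Z$. The antisymmetric matrix $Z^{1/2}\Omega_jZ^{1/2}$ has rank at most $2k$. Its normal form shows that $x^T\Omega_jy$ is distributed as $\sum_{l=1}^kz_lX_l$, where $z_l\ge0$ and $\sum_lz_l=\|Z^{1/2}A_jZ^{1/2}\|_1$. Here the $X_l$ are determinants of independent standard normal $2\times2$ matrices, with characteristic function $(1+t^2)^{-1}$. Integration by parts gives
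\[
\mathbb E|X_1+\dots+X_k|=\frac2\pi\int_0^\infty\frac{1-(1+t^2)^{-k}}{t^2}\,dt
=\frac{4k}\pi\int_0^\infty\frac{dt}{(1+t^2)^{k+1}}=2kb_k .
\]
The function $\mathbb E|\sum_lz_lX_l|$ is convex and symmetric in $z$, so it is at least $2b_k\sum_lz_l$. Averaging (\ref{xy}) gives $2b_ks\le2s_1$.

(c) Averaging $(\sum_j\pm B_j)^2$ over the signs gives $\sum_jB_j^2\le s_1^2I$. The operator Cauchy--Schwarz inequality then yields, for every order,
\[
\Big\|\sum_jB_j\otimes\Lambda_j\Big\|\le\Big\|\sum_jB_j^2\Big\|^{1/2}\Big\|\sum_j\Lambda_j^2\Big\|^{1/2}\le\sqrt m\,s_1 .
\]

To prove optimality, let $T$ be a real $2n\times N$ matrix, and let $T_{(j)}$ consist of its rows for party $j$. As in Lemma 1,
\begin{equation}
t_d(T):=\max_{\|\Lambda_j\|\le1}\Big\|\sum_jT^TA_jT\otimes\Lambda_j\Big\|
=\max_\Phi\sum_j\|(T\Phi)^\dagger A_jT\Phi\|_1, \label{td}
\end{equation}
where $\Phi\in\mathbb C^{N\times d}$ and $\Tr\Phi^\dagger\Phi=1$. By the polar decomposition, $t_d(T)=t_d((TT^T)^{1/2})$. Hence $\sigma_\varepsilon=(TT^T+\varepsilon I)^{-1}$ satisfies $s_d(\sigma_\varepsilon)\to t_d(T)$ as $\varepsilon\to0$, for every $d$. A suitable multiple of $\sigma_\varepsilon$ is a covariance matrix, and $s\ge s_{d'}$ for every $d'$. The optimal constant is therefore at least $t_{d'}(T)/t_d(T)$.

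(a) Fix $d'>d$ and $N=2d'$. Let $T$ have independent standard normal entries, and let $n\to\infty$. The summands in (\ref{td}) are continuous on a compact set of $\Phi$ and have an integrable bound, so the uniform law of large numbers applies. By (\ref{area}), almost surely
\[
\frac{t_d(T)}n\to\max_R\ \mathbb E\sqrt{\det\big(T_{(1)}RT_{(1)}^T\big)},
\]
where $R\ge0$ is real, $\Tr R=1$ and $\rank R\le2d$. By orthogonal invariance we may take $R$ diagonal and supported on the first $2d$ coordinates. The function $\sqrt{\det}$ is concave on nonnegative $2\times2$ matrices, so the expectation is concave and symmetric in these $2d$ entries. It is largest when they are equal, and then (\ref{wishart}) gives the value $(2d-1)/(2d)$. The same holds for $d'$. Thus
\[
\frac{t_{d'}(T)}{t_d(T)}\to\frac{2d'-1}{2d'}\cdot\frac{2d}{2d-1},
\]
and $d'$ can be arbitrarily large.

(b) Take the same random $T$ with $k$ modes per party, fix $N\ge2$, and let $m\to\infty$. For $\Phi=x+iy$, each summand in (\ref{td}) has mean $2kb_k$ times the area of the parallelogram spanned by $x$ and $y$. The largest possible area is $1/2$, so $t_1(T)/m\to kb_k$. On the other hand, $\Phi=I/\sqrt N$ gives
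\[
\liminf_{m\to\infty}\frac{t_N(T)}m\ge\mathbb E\big\|W^{1/2}\tfrac i2\Omega W^{1/2}\big\|_1,\qquad W=\frac1NT_{(1)}T_{(1)}^T,
\]
where $\Omega$ now refers to $k$ modes. As $N\to\infty$ we have $W\to I$ almost surely. By Fatou's lemma, the lower limit of the right-hand side is at least $k$.

(c) Let $N=2^m$ and $J_j=\diag(1,-1)^{\otimes(j-1)}\otimes\omega\otimes I_2^{\otimes(m-j)}$. These real antisymmetric orthogonal matrices anticommute. Give each party $N/2$ modes, and choose orthogonal blocks $T_{(j)}$ with $T^T\Omega_jT=J_j$. Anticommutation gives $t_1(T)=\sqrt m/2$, while $\Phi=I/\sqrt N$ gives $t_N(T)\ge m/2$.
\end{proof}

\section{Performance on Three- and Four-Mode Bound Entangled States}

In both examples $a>c>0$. Consider first three single-mode parties with
\begin{equation}
\sigma=\begin{pmatrix}aI&cC\\cC^T&aI\end{pmatrix},\qquad
C=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}. \label{ex3}
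\end{equation}
For Hermitian unitary parameters, (\ref{test}) is equivalent to
\[
a\ge\|cI+\tfrac12U\|,\qquad U=-i(C^T\otimes I)\diag(\Lambda_1,\Lambda_2,\Lambda_3).
\]
For $\Lambda_j=\pm1$ we have $U^3=\pm iI$, and the eigenvalues of the unitary $U$ have real parts $0$ and $\pm\sqrt3/2$. So (\ref{ex3}) is a covariance matrix that is ppt for all bipartitions exactly when $a^2\ge c^2+\frac{\sqrt3}2c+\frac14$.

Now take the three Pauli matrices as parameters, ordered so that $U^3=I$. Since $\Tr U=0$, the number $1$ is an eigenvalue of $U$. Separability therefore requires $a\ge c+\frac12$. This is also sufficient, because then $\sigma\ge I/2$. One inequality with Pauli matrices thus detects the whole region
\[
c^2+\tfrac{\sqrt3}2c+\tfrac14\le a^2<c^2+c+\tfrac14
\]
of entangled states missed by the partial transpose.

Next, divide four modes as $12|34$ and take $\sigma=\sigma_q\oplus\sigma_p$ with
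\begin{equation}
\sigma_q=\begin{pmatrix}a&0&c&0\\0&a&0&c\\c&0&a&0\\0&c&0&a\end{pmatrix},\qquad
\sigma_p=\begin{pmatrix}a&0&0&-c\\0&a&c&0\\0&c&a&0\\-c&0&0&a\end{pmatrix}. \label{ex4}
\end{equation}
The pattern of correlations is similar to that of the example in \cite{ww}. The block connecting the parties is $cO$ with $O=I_2\oplus\omega$. The orthogonal change of coordinates $O$ on the second party turns this block into $cI$. The two local symplectic forms become the anticommuting matrices
\[
J=\begin{pmatrix}0&-I_2\\I_2&0\end{pmatrix},\qquad K=OJO^T=\begin{pmatrix}0&\omega\\\omega&0\end{pmatrix}.
\]
With the parameters (\ref{choice}), put $P=iJ\otimes\Lambda_1$ and $Q=iK\otimes\Lambda_2$. Then $M(\Lambda)=aI+H$, where
\[
H=\begin{pmatrix}P/2&cI\\cI&Q/2\end{pmatrix},\qquad
H^2=\Big(c^2+\frac14\Big)I+\frac c2\begin{pmatrix}0&P+Q\\P+Q&0\end{pmatrix}.
\]
The matrix $(P+Q)^2=2I-JK\otimes[\Lambda_1,\Lambda_2]$ has eigenvalues $2\pm2\sin\theta$. The spectrum of $H$ is symmetric, since conjugation by $\diag(I,-I)\otimes\diag(1,-1)$ reverses its sign. Hence the inequality (\ref{phase}) at the angle $\theta$ reads
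\begin{equation}
a^2\ge c^2+\frac14+c\sqrt{\frac{1+\sin\theta}2}. \label{ex4cond}
\end{equation}

The matrix (\ref{ex4}) therefore describes a ppt state exactly when $a^2\ge c^2+c/\sqrt2+\frac14$. The strongest condition occurs at the imaginary scaling parameter $e^{i\theta}=i$, where it becomes $a\ge c+\frac12$. By Theorem 1 and homogeneity,
\[
s=\frac1{2(a-c)} .
\]
For instance, $a=7/5$ and $c=1$ give a ppt state with $s=5/4$.

Finally, let $c\to\infty$ along the ppt boundary. There $\nu=\tilde\nu=\frac12$ and $a-c\to1/(2\sqrt2)$, so $s\to\sqrt2$. Multiplying $\sigma$ by a number $t$ slightly below $s$ gives entangled states with $\nu^{-2}+\tilde\nu^{-2}=8/t^2$ arbitrarily close to $4$. This completes the proof of Corollary 1.

\section{Conclusions}

With real parameters in $[-1,1]$, the scaling criterion is equivalent to the Peres--Horodecki criterion. One complex phase makes it exact for all bipartite Gaussian states. Matrices of size $d$ make it exact for full separability of $n$ modes precisely when $2n<d(2d+3)$. Enlarging the scaling range produces a sufficient condition for separability, and we have found the optimal ranges. They show that the partial transpose can misjudge the separability threshold by a factor of at most $\sqrt2$ for two parties, and at most $2$ for any number of single modes. The constants in Theorem 3 are suprema over system sizes. We have not determined the best constant for a fixed number of single modes when (\ref{threshold}) fails.

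\end{document}
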